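\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathsf{K}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\ax}{\mathsf{g}}
\newcommand{\dia}{\Diamond}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\tm}{\mathrm{time}}
\newcommand{\node}[1]{\langle #1\rangle}

\title{The Decidability Threshold for Scott--Lemmon Logics:\\ Finite Models, Tilings, and Negative Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} A Scott--Lemmon (or Geach) logic extends $\K$ with one axiom $\dia^h\Box^i p\to\Box^j\dia^k p$. We study the boundary of decidability for $i,k\geq1$, where the axiom expresses a confluence property. By symmetry, assume $h+i\leq j+k$. We prove the finite model property when $h+i=j+k$, when $h+j<i+k$, and when $h+j=i+k$ with $h\geq1$. We prove undecidability when $h+i<j+k$ and either $h\geq k$ or $j\geq h+i+k$. For each $i$ and $k$, this settles all but $(i-1)^2+(k-1)^2$ pairs $(h,j)$. In particular, $\K\oplus(\Box^ip\to\Box^j\dia^kp)$ is decidable if and only if $j<i+k$, so that $\Box p\to\Box\Box\dia p$ axiomatizes an undecidable logic. A negative translation carries all the undecidability results over to the intuitionistic Scott--Lemmon logics.

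\section{Introduction}

\subsection{Scott--Lemmon Logics.}
The axioms
$$\ax(h,i,j,k):=\dia^h\Box^i p\to\Box^j\dia^k p$$
were introduced by Lemmon and Scott~\cite{LS}, who proved one completeness theorem for all of them. They include T, B, 4, 5, D and the Church--Rosser axiom, and they are a standard test for general methods in proof theory. Cut-free calculi for the whole family were given by Fitting~\cite{Fit} and, for the intuitionistic versions of Plotkin and Stirling~\cite{PS}, by Marin et al.~\cite{MMS}. These calculi do not come with general decision procedures.

Our starting point is Lyon's work on intuitionistic grammar logics~\cite{Lyon}. It shows that validity is undecidable when a set of multi-modal path axioms is part of the input. It ends by proposing to treat Scott--Lemmon axioms and to analyze decidability more finely. We take up the decidability question for the Scott--Lemmon family itself, with one modality and one fixed axiom.

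\subsection{Related Work and Contributions.}
Scott--Lemmon axioms are modal reduction principles in the sense of van Benthem~\cite{vB}. The decision problem for such axioms over $\K$ is long-standing; see~\cite{WZ,OL}. Over $\mathsf{K4}$ they always give the finite model property~\cite{Zak}. Without transitivity, early results were obtained by filtration~\cite{Gab}. For $i+k=1$ the frame condition is universal Horn, so the logic is decidable~\cite{MOK}. Ostropolski-Nalewaja and Lyon~\cite{OL} treat the axioms $\dia^mp\to\dia^np$ with $0<m<n$. On the intuitionistic side, decision procedures for $\mathsf{IK4}$ and $\mathsf{IS4}$ are recent~\cite{GKMS,Pia}.

We consider the proper confluence axioms, those with $i,k\geq1$. Since $\ax(h,i,j,k)$ and $\ax(j,k,h,i)$ axiomatize the same extension of $\K$, we may assume $h+i\leq j+k$.

\begin{theorem}[Main Theorem]\label{main}
Let $i,k\geq1$, $h+i\leq j+k$, and $\mathsf L=\K\oplus\ax(h,i,j,k)$.
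\begin{enumerate}
\item[(1)] If $h+i=j+k$, or $h+j<i+k$, or both $h+j=i+k$ and $h\geq1$, then $\mathsf L$ has the finite model property and is decidable.
\item[(2)] If $h+i<j+k$, and $h\geq k$ or $j\geq h+i+k$, then $\mathsf L$ is undecidable and lacks the finite model property.
\end{enumerate}
\end{theorem}

The cases left open are those with $0<h<k$ and $|j-(i+k)|<h$. Counting their mirror images, there are $(i-1)^2+(k-1)^2$ of them for given $i$ and $k$. Two natural families are classified completely.

\begin{corollary}
For $i,k\geq1$, the logic $\K\oplus(\Box^ip\to\Box^j\dia^kp)$ is decidable iff $j<i+k$. The logic $\K\oplus(\dia^h\Box p\to\Box^j\dia p)$ is decidable iff $h=j$ or $h+j\leq1$. In both families, decidability is equivalent to the finite model property.
\end{corollary}

The frame condition places a zigzag of length $i+k$ beside one of length $h+j$, and the threshold compares these lengths. Our contributions are as follows.

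(1) When zigzags grow, we build finite models whose levels are \emph{words} in the length-lexicographic order. The construction works for every finite set of such axioms. It refines the use of bounded bisimulation types, which goes back to Fine~\cite{Fine} and Shehtman~\cite{She}.

(2) When zigzags can be shortened repeatedly, we force an infinite grid within bounded distance of one point. Obtaining grids from confluence is familiar from products of modal logics~\cite{GKWZ}, and the distinguished point resembles the spy points of~\cite{BS}. Here, however, there is no universal modality, no nominal, and no transitivity. As in~\cite{OL}, we build frames by a form of the chase.

(3) On the threshold $j=h+i+k$ with $h<k$, which contains $\Box p\to\Box\Box\dia p$, our construction gains no length at all. There we force a branching structure that compares rows of a tiling recursively.

(4) We use the negative translation of~\cite{Lyon} to transfer undecidability to the intuitionistic logics.

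\subsection{Paper Organization.}
Section~\ref{s:pre} fixes notation, and Section~\ref{s:fmp} proves Theorem~\ref{main}(1). Section~\ref{s:plans} describes two abstract structures that encode tilings. Section~\ref{s:scaf} builds them with the frame condition. Section~\ref{s:und} proves Theorem~\ref{main}(2) and its intuitionistic version, and Section~\ref{s:con} concludes.

\section{Preliminaries}\label{s:pre}

\subsection{Syntax and Semantics.}
We use the basic modal language and Kripke semantics. $\K\oplus\ax$ is the least normal logic containing $\ax$. We put $\Box^{\leq n}A:=\bigwedge_{m\leq n}\Box^mA$ and define $\dia^{\leq n}$ dually. We write $x\to^n y$ if there is a directed path of length $n$ from $x$ to $y$. Throughout, $i,k\geq1$ and $\ax=\ax(h,i,j,k)$.

A pair $(u,v)$ is a \emph{fork} with \emph{source} $w$ if $w\to^hu$ and $w\to^jv$. A \emph{witness} for it is a point $t$ with $u\to^it$ and $v\to^kt$. A frame validates $\ax$ iff every fork has a witness. Every extension of $\K$ by such axioms is complete for its frames~\cite{LS}. A finitely axiomatized logic with the finite model property is decidable~\cite{Har}. Thus it suffices to prove the finite model property in Theorem~\ref{main}(1), and undecidability in Theorem~\ref{main}(2).

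\begin{lemma}\label{serial}
In a frame for $\ax$, the last point of any path of length $\max(h,j)$ has a successor.
\end{lemma}
\begin{proof}
It belongs to a fork lying on that path, and $i,k\geq1$.
\end{proof}

\subsection{Words and Bisimulations.}
A \emph{walk} may follow edges forwards or backwards. It is labeled by a word over $\{a,\bar a\}$, where $a$ marks a forward edge. We write $\bar\gamma$ for the label of the reversed walk and $\gamma[m]$ for the prefix of $\gamma$ of length $m$. The frame condition says that points joined by a walk labeled $\alpha:=\bar a^ha^j$ are also joined by one labeled $\beta:=a^i\bar a^k$.

We order words first by length and then lexicographically, with $\bar a<a$. Concatenation on either side preserves $<$.

Given a model and a finite set of atoms, $\sim_n$ denotes $n$-bisimilarity with respect to the relation and its converse. It has finitely many classes. If $x\sim_nx'$, then each walk of length $m\leq n$ from $x$ is matched by an equally labeled walk from $x'$, with corresponding points related by $\sim_{n-m}$.

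\subsection{Tilings.}
A \emph{tile set} is a finite set with a horizontal and a vertical matching relation. It is undecidable whether a tile set tiles $\mathbb Z^2$~\cite{Ber}. By compactness, it does so iff it tiles arbitrarily large squares.

\section{The Finite Model Property}\label{s:fmp}

In both proofs below, $A$ is a formula of modal depth $d$, true at a point $r$ of a model $M$ whose frame validates the axioms in question. The relations $\sim_n$ refer to the atoms of $A$.

\begin{theorem}\label{balanced}
If $h+i=j+k$, then $\K\oplus\ax$ has the finite model property.
\end{theorem}
\begin{proof}
Take the pairs $(l,x)$ with $r\to^lx$, with an edge from $(l,x)$ to $(l+1,y)$ whenever $x\to y$. This frame validates $\ax$ because $h+i=j+k$. Fix $N>\max(d,h,j)$. For $l<N$, identify $(l,x)$ and $(l,y)$ if $x\sim_{N-l}y$. Identify all pairs with $l\geq N$. By Lemma~\ref{serial} the quotient map is a bounded morphism of frames, so the finite quotient validates $\ax$. The map respects atoms on levels below $N$, so $A$ holds at the class of $(0,r)$.
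\end{proof}

Call $\ax$ \emph{increasing} if $h+j<i+k$, or if $h+j=i+k$ and $h,j\geq1$. In that case $\alpha<\beta$ and $\bar\alpha<\bar\beta$.

\begin{theorem}\label{increasing}
Every extension of $\K$ by a non-empty finite set of increasing axioms has the finite model property.
\end{theorem}
\begin{proof}
Let $E$ bound $h+i+j+k$ for all the axioms. Call a point of $M$ \emph{deep} if it has an incoming path of length $E$. Deep points have successors by Lemma~\ref{serial}, and these are deep. Put $N:=d+2E+1$, call a word \emph{short} if its length is below $N$, and define
$$q(\mu):=d+E+E\cdot|\{\nu:\nu\text{ is short and }\nu\geq\mu\}|.$$
If $\mu$ is short, then $q(\mu)\geq2E$, and $q(\mu)\geq q(\nu)+E$ for all $\nu>\mu$.

\emph{The finite model.} A pair $(\mu,x)$ is \emph{admissible} if $x$ has an incoming path of length $\min(|\mu|,E)$. This depends only on $\mu$ and the $\sim_E$-class of $x$. For an admissible pair with $\mu$ short, let $\node{\mu,x}$ consist of $\mu$, called its \emph{level}, and the $\sim_{q(\mu)}$-class of $x$. For all other admissible pairs let $\node{\mu,x}$ be one extra point $\infty$. In both cases we say that $x$ \emph{represents} $\node{\mu,x}$.

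The model $M'$ consists of these points and $\infty$. It has a loop at $\infty$, and an edge $\node{\mu,x}\to\node{\nu,y}$ whenever the two pairs are admissible and
\begin{equation}\label{edge}
x\to y,\qquad \nu\leq\mu a,\qquad \mu\leq\nu\bar a .
\end{equation}
Points other than $\infty$ take their atoms from their representatives. If $(\mu,x)$ is admissible and $x\to y$, then $\node{\mu,x}\to\node{\mu a,y}$. Lengths of levels change by at most one along an edge. By induction, $\node{\mu,x}$ and $x$ therefore agree on subformulae of $A$ of depth at most $d-|\mu|$. So $A$ holds at $\node{\varepsilon,r}$.

\emph{Lifting.} Let $X_0,\dots,X_m$ be a walk in $M'$ with $m\leq E$, and let $X_0,\dots,X_{m-1}$ have levels at most a short word $\mu$. Then every representative of $X_0$ has an equally labeled walk in $M$ to a point that is $\sim_{q(\mu)-m}$-equivalent to a representative of $X_m$. This follows by induction on $m$: each edge of the walk comes from an edge of $M$, and all representatives of $X_l$, for $l<m$, are $\sim_{q(\mu)}$-equivalent.

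Now fix one of the axioms and put $n:=h+j$ and $n':=i+k$. Let $X_0,\dots,X_n$ be an $\alpha$-walk in $M'$. We must find a $\beta$-walk with the same ends.

\emph{Case 1: the walk avoids $\infty$.} Let $\mu_m$ be the level of $X_m$, and let $\mu^*$ be the largest of these levels. By~\eqref{edge},
\begin{equation}\label{old}
\mu_m\leq\min\bigl(\mu_0\,\alpha[m],\ \mu_n\,\bar\alpha[n-m]\bigr).
\end{equation}
The new walk will use the words
$$\nu_m:=\min\bigl(\mu_0\,\beta[m],\ \mu_n\,\bar\beta[n'-m]\bigr)\qquad(0\leq m\leq n').$$
From~\eqref{old}, $\alpha<\beta$ and $\bar\alpha<\bar\beta$, we get $\nu_0=\mu_0$ and $\nu_{n'}=\mu_n$. Each of the two sequences under the minimum satisfies the inequalities of~\eqref{edge} along $\beta$, and hence so does their minimum.

Lift the $\alpha$-walk from a representative $y_0$ of $X_0$. The frame condition in $M$ gives a $\beta$-walk $y_0,\dots,y_{n'}$ with $y_{n'}\sim_{q(\mu^*)-n}v$ for a representative $v$ of $X_n$. Each $(\nu_m,y_m)$ is admissible, because $y_0\to^my_m$ or $y_{n'}\to^{n'-m}y_m$.

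Suppose first that $n\geq1$ and $\mu^*$ occurs only at $X_n$. Lifting then applies with a word smaller than $\mu_n$, so we can arrange that $y_{n'}$ itself represents $X_n$. The points $\node{\nu_m,y_m}$ form the required walk. The case where $\mu^*$ occurs only at $X_0$ is symmetric.

In the remaining cases there is an index $l$ with $\nu_l>\mu^*$. If $\mu_0=\mu_n=\mu^*$, take $l=1$. Otherwise $\mu^*=\mu_m$ for some $0<m<n$. Take $l=m+n'-n$ if $j\geq1$, and $l=m$ if $j=0$. Then $\alpha[m]<\beta[l]$ and $\bar\alpha[n-m]<\bar\beta[n'-l]$. Indeed, in each comparison the right side is longer, or else the lengths agree and the first letters are $\bar a$ and $a$. So $\nu_l>\mu^*$ by~\eqref{old}.

Match the walk $y_{n'},\dots,y_l$ by a walk $y'_{n'},\dots,y'_l$ with $y'_{n'}=v$. Corresponding points are related by $\sim_{q(\mu^*)-E}$, and $q(\mu^*)-E\geq q(\nu_l)\geq E$. Hence the pairs $(\nu_m,y'_m)$ are admissible and $\node{\nu_l,y_l}=\node{\nu_l,y'_l}$. Using $y_m$ for $m\leq l$ and $y'_m$ for $m\geq l$ gives the required walk.

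\emph{Case 2: the walk contains $\infty$.} Let $m$ be least with $X_m=\infty$. We show that a $\beta[m]$-walk leads from $X_0$ to $\infty$. Assume $m>0$, and let $X_0=\node{\mu_0,u}$. We have $|\mu_0|+m\geq N$, and all levels on the walk have length at least $N-E$. So all representatives of its points are deep. Lifting the first $\min(m,h)$ edges gives a deep point $w$ with $w\to^{\min(m,h)}u$.

If $m\geq h$, choose $v$ with $w\to^jv$ and apply the frame condition to $(u,v)$. If $m<h$, go forward $\min(i,m)$ steps from $u$, and take any remaining steps backwards along the resulting path from $w$. Either way we obtain a $\beta[m]$-walk $y_0,\dots,y_m$ from $u$ through deep points. The points $\node{\mu_0\beta[l],y_l}$ form a walk from $X_0$ to $\infty$.

Symmetrically, a $\bar\beta[m']$-walk leads from $X_n$ to $\infty$, where $X_{n-m'}$ is the last occurrence of $\infty$. Since $m+m'\leq n\leq n'$, the loop at $\infty$ joins the two pieces into a $\beta$-walk.
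\end{proof}

Theorem~\ref{main}(1) follows, since $h+i\leq j+k$ and $h+j=i+k$ imply $j\geq i\geq1$.

\section{Plans}\label{s:plans}

\begin{definition}
A \emph{plan} is a finitely branching tree whose nodes are called \emph{records}. Each record $z$ has a \emph{mode} from a finite set and a position $\pos(z)\in\mathbb Z^2$. Each record $z$ other than the initial one has a parent $P(z)$ and a \emph{word} over $\{P,S\}$ of length at most $4$. The record $S(z)$ is obtained from $P(z)$ by applying the letters of this word from left to right. We say that $z$ is \emph{linked} to $P(z)$ and to $S(z)$.

An assignment of tiles to records is \emph{consistent} if linked records have equal tiles when their positions are equal, and matching tiles when their positions are adjacent.
\end{definition}

We use two plans. In both, linked records have equal or adjacent positions. Moreover, the list of children of $x$, with their modes, words and displacements, is determined by the modes and words of the records obtained from $x$ by at most three applications of $P$ and $S$.

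\subsection{The Shuttle.}
This plan has a single branch, divided into rows. A mode gives the direction $\delta=\pm1$ of the row and says whether the record is first or last in it. The initial record is both first and last.

If $z$ is last, its child is the first record of a new row with the opposite direction. It has position $\pos(z)+(0,1)$ and the empty word. Otherwise the child is in the same row, at $\pos(z)+(\delta,0)$. It is last and has the empty word if $S(z)$ is first; otherwise it has the word $SP$.

Thus each row runs back above the previous row and then takes one more step. Horizontal neighbors are linked by $P$ and vertical neighbors by $S$.

\subsection{The Ladder Plan.}
This plan has \emph{rail} records and \emph{stack} records. A rail record is \emph{left} or \emph{right}, and it may be \emph{bottom}. A stack record has a \emph{shift} $\delta\in\{0,1\}$. The initial record is a bottom left record. Children are given by the following rules.
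\begin{enumerate}
\item[(L1)] A right record $z$ has a left child at $\pos(z)+(1,0)$. A non-bottom left record $z$ has a right child at $\pos(z)$. These children are non-bottom and have the word $P$.
\item[(L2)] For each $\delta$, a rail record $z$ has a stack child with shift $\delta$, position $\pos(z)+(0,\delta)$ and the empty word.
\item[(L3)] A stack record $y$ with $S(y)$ non-bottom has a stack child with the same shift, position $\pos(y)-(1,0)$ and the word $SS$.
\item[(L4)] A stack record $y$ with word $SS$ and with $S(y)$ bottom has a bottom left child with position $\pos(y)+(1,0)$ and the word $P$.
\item[(L5)] A bottom left record $z$ has a bottom right child at $\pos(z)$. The word of this child is $PSSP$ if $y=P(z)$ exists and has shift $0$, and $S(S(y))$ exists and has the word $SS$. Otherwise the word is empty.
\end{enumerate}
Each bottom left record starts an infinite \emph{ladder} of alternately left and right records. On each of its two rails, $S$ points one step down. A stack starts anywhere on a rail and follows that rail to its bottom. By induction, a non-initial bottom record $z$ satisfies $\pos(S(z))=\pos(z)$. Every record has at most one child with a non-empty word.

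\begin{lemma}\label{tiling}
For either plan, a tile set tiles $\mathbb Z^2$ iff it admits a consistent assignment.
\end{lemma}
\begin{proof}
A tiling gives a consistent assignment through $\pos$. Conversely, a consistent assignment on the shuttle clearly tiles arbitrarily large squares.

Consider a consistent assignment on the ladder plan. The two rails of a ladder $L$ carry the same horizontally matching sequence $W_L(0),W_L(1),\dots$. Say that a stack record $y$ has \emph{height at least $n$} if $y,P(y),\dots,P^{n-1}(y)$ all have the word $SS$. Its \emph{$n$-content} is then the sequence of tiles at $y,P(y),\dots,P^n(y)$.

\emph{Claim.} If $z$ is a bottom record of $L$ and $x=S(z)$ is a stack record of height at least $n$, then the $n$-content of $x$ is $W_L(0),\dots,W_L(n)$.

We use induction on $n$, for all ladders at once. The first tiles agree because $x$ and $z$ are linked and have the same position. Let $n\geq1$. Start a stack with shift $0$ at the record $n$ steps above $z$ on its rail. This stack ends in a record $y$ with $S(y)=z$ and with $n$-content $W_L(0),\dots,W_L(n)$. By (L4) and (L5), $y$ is followed by a ladder whose two bottom records have the $S$-values $P(y)$ and $P(x)$. By the induction hypothesis, $P(y)$ and $P(x)$ have the same $(n-1)$-content. This proves the claim.

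Now fix $n\geq1$ and a ladder $L_0$. Given $L_m$, start a stack with shift $1$ at the record $2n$ steps up one of its rails, and let $L_{m+1}$ be the ladder that follows this stack. By the claim, $W_{L_{m+1}}(l)$ fits on top of $W_{L_m}(l+1)$ for $l<2n$. Placing $W_{L_m}(l)$ at $(m+l,m)$ tiles the square $[n,2n]\times[0,n]$.
\end{proof}

In the ladder plan, give each $S$-link \emph{weight} $1$. Give the $P$-link of $z$ the total weight of the links followed by the word of $z$, or weight $1$ if that word is empty. The word $SS$ and rule (L4) give weight $2$, the word $PSSP$ gives weight $6$, and (L1) copies a weight. So all weights are at most $6$.

\begin{lemma}\label{colors}
For either plan and every $\rho$, the records can be colored with finitely many colors so that distinct records of a branch have different colors whenever at most $\rho$ links of that branch connect them.
\end{lemma}
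\begin{proof}
For the shuttle, use positions modulo $\rho+1$.

In the ladder plan, a branch alternates between initial parts of ladders and stacks. We first bound the degree of its graph of links. A rail record is the $S$-value of at most three records of the branch: the next record on its rail, one stack record, and one bottom right record.

A stack record is an $S$-value at most once. To see this, let a stack be $y_n,\dots,y_0$, in order of creation. The record $y_0$ is never an $S$-value. Rule (L4) uses $y_1$ once. Every other use of a record $y_{l+1}$ is by (L5), and it requires a use of $y_l$ by the preceding ladder. The assertion follows by induction on $l$.

Next, adding a record to a branch never decreases the weighted distance between earlier records, by the choice of weights. Color the tree from the initial record onwards. Give each record a color different from those of all earlier records on its branch within weighted distance $6\rho$. The degree bound limits the number of colors to avoid.
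\end{proof}

\section{Scaffolds}\label{s:scaf}

The hypothesis of Theorem~\ref{main}(2) splits into three cases:
$$\text{(I) } h<k,\ j=h+i+k;\qquad\text{(II) } h<k,\ j>h+i+k;\qquad\text{(III) } h\geq k,\ h+i<j+k.$$
We use the ladder plan in Case I and the shuttle in Cases II and III. We turn the plan into a graph $G$, the \emph{scaffold}, all of whose nodes lie within bounded distance of a root $r$.

\subsection{Steps.}
Graphs are grown from the single node $r$ by two kinds of steps. A \emph{successor step} gives an existing node a new successor. A \emph{confluence step} on a fork $(u,v)$ adds a new node $t$, its \emph{join}, together with a \emph{left arm} $u\to^it$ and a \emph{right arm} $v\to^kt$ whose inner nodes are new and distinct. The resulting graphs are acyclic, only joins can have two predecessors, and no step gives an existing node a new predecessor.

A \emph{meeting} of $(u,v)$ is a pair of paths $u\to^{i-m}y$ and $v\to^{k-m}y$, where $0\leq m\leq\min(i,k)$. Deleting common final edges yields a \emph{reduced} meeting. A confluence step is \emph{clean} if its fork has no meeting before the step.

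\begin{lemma}\label{meet}
(a) Suppose that a reduced meeting of $(u,v)$ ends at a node created by a step performed when $u$ and $v$ already existed. Then the meeting consists of the arms of that step. The step was applied to $(u,v)$, or else $i=k$ and it was applied to $(v,u)$.

(b) Let $G$ be grown by a sequence of steps in which all confluence steps are clean. Further steps extend $G$ to a frame $F$ for $\ax$ in which, for each confluence step of $G$, the arms are the only meeting of its fork.
\end{lemma}
\begin{proof}
(a) Both paths are non-empty and their last edges differ, so they enter a join by different arms. They start at older nodes, so each contains a whole arm. Their total length is at most $i+k$, so they are the arms.

(b) In a fair order, apply confluence steps to forks that still lack a witness. Consider a step of $G$ on $(u,v)$ and a meeting of $(u,v)$ in $F$, and reduce the meeting. By cleanness, its end did not exist before that step, so (a) applies. No later step is applied to a fork that already has a witness. Hence the reduced meeting consists of the arms of the given step, and no edges were deleted.
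\end{proof}

In Case III put $\theta:=h+i-k$, so that $1\leq\theta<j$.

\begin{lemma}\label{hub}
Finitely many successor steps and clean confluence steps produce a graph, the \emph{hub}, with nodes $w_0$ and $o$ such that $w_0\to^ho$ and $w_0\to^eo$ for some $e$ with $e\leq h$ and $e<j$.
\end{lemma}
\begin{proof}
If $h<j$, take a path of length $h$ from $w_0=r$ to $o$. Otherwise we are in Case III. Starting with $l=0$, we maintain a path $r=r_0,\dots,r_n$ with $n=h+l\theta$ and $r_{lj}\to^hr_n$.

If $n\geq(l+1)j$, apply a confluence step to $(r_n,r_{(l+1)j})$. Prolong the path by the left arm and $h-k$ successor steps, and increase $l$. Since $r_n$ had no successor, a meeting before this step would require $r_{(l+1)j}\to^{k-i}r_n$. But the only path between these nodes has length $n-(l+1)j\leq h-j<k-i$. So the step is clean.

As $\theta<j$, the process stops. Put $w_0:=r_{lj}$, $o:=r_n$ and $e:=n-lj$.
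\end{proof}

All later edges that leave the hub will start at $o$. For a node $x$ outside the hub, let $d(x)$ be the length of a shortest path from $o$ to $x$.

\subsection{Blocks.}
For each record $z$ we add a finite \emph{block} of nodes, one of which is identified with $z$. We also designate a path from $o$ to $z$, its \emph{root path}, and paths from $P(z)$ and $S(z)$ to $z$, which realize its two links. Blocks are added in breadth-first order. Among siblings, a child with a non-empty word comes first.

The initial block consists of the hub and a root path made by successor steps. This path has length $i$ in Case I and length $j+1$ otherwise.

Let $z$ be another record. Concatenating the links followed by its word gives a path $\pi$ from $S(z)$ to $P(z)$. The \emph{input paths} of $z$ are $\pi$ and the root paths of $P(z)$ and $S(z)$. While building the block we maintain a node called the \emph{head}, which is $P(z)$ at the start and $z$ at the end. To \emph{pad} is to move the head by successor steps. A \emph{tail} of a node $w$ is a path of $h$ successor steps from $w$. If $h=0$, its end is $w$ itself.

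\paragraph{Sliding (Cases I and II).}
Put $s:=j-h-i$, so that $s\geq k>h$. Let $x_0,\dots,x_{h+i+qs}$ be a path ending at the head $t_0$, with $q\geq1$. For $l=1,\dots,q$, let $u_l$ be the end of a tail of $x_{(q-l)s}$. Apply a confluence step to $(u_l,t_{l-1})$, and make its join $t_l$ the head.

This pair is a fork with source $x_{(q-l)s}$. For $l=1$ this is immediate. For $l>1$, the source reaches $t_{l-1}$ by $s$ edges of the path followed by the previous tail and left arm. If $x_0=r$, we use the hub as its tail, so that $u_q=o$.

\paragraph{Blocks in Case I.}
Here $s=k$ and $j+k\equiv h+i\pmod k$. So nodes can be graded modulo $k$, with $r$ of grade $0$ and each edge adding $1$. Each node of grade $0$ other than $r$ receives one tail, in its own block, as soon as it is created. All slides use these tails. The new nodes of a tail have non-zero grade, since $h<k$. Root paths will have length $i$, so the lengths of links are multiples of $k$.

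Put $c:=\lceil(h+i)/k\rceil$ and $\lambda:=2(c+1)k$. Let $m$ be the length of $\pi$, and pad $\pi$ to length $qk=\max(m,(c+1)k)$. Slide along the path formed by the hub, the root path of $S(z)$, and the padded $\pi$. Put $z:=t_q$ and designate the following paths.
\begin{itemize}
\item The root path is the last left arm.
\item The $P$-link is the padding followed by the right arms. Its length is at most $\max(m,\lambda)$.
\item The $S$-link runs from $S(z)=x_{h+i}$ to $x_{ck}$, then along a tail and a left arm to $t_{q-c}$, and then along $c$ right arms. Its length is $2ck\leq\lambda$.
\end{itemize}
By induction, the length of each link is at least $k$ and at most $\lambda$ times its weight.

\paragraph{Renewal (Cases II and III).}
In these cases we track several paths that end at the head. One of them starts at $o$ and is called the current root path. To \emph{renew} a tracked path of length $m$ is to replace it by a path of some length $m'$ that has the same first node and otherwise consists of new nodes. In the process the head moves along some number $m''$ of edges, which are appended to the other tracked paths. We arrange that
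\begin{equation}\label{contract}
m'+m''\leq\eta m+C
\end{equation}
for constants $\eta<1$ and $C$.

In Case II, prefix the hub if the path starts at $o$. Pad to the least length $h+i+qs$ with $q\geq1$, and slide, creating a new tail for each source other than $r$. The new path is the last left arm, preceded by the last tail unless the path starts at $o$. The head moves along the padding and the right arms. So~\eqref{contract} holds with $\eta=k/s$.

In Case III, prefix $w_0\to^eo$ if the path starts at $o$. Pad to a path $x_0,\dots,x_{qj}$, with $q>j$ least possible. Let $y_0:=o$ if the path started at $o$; otherwise let $y_0$ be the end of a new tail of $x_0$. For $l=1,\dots,q$, apply a confluence step to $(y_{l-1},x_{lj})$, whose source is $x_{(l-1)j}$. Then make $h-k$ successor steps from the join to a node $y_l$, so that $x_{lj}\to^hy_l$. The new path runs through $y_0,\dots,y_q$ and has length at most $h+q\theta$. The head moves along the padding and then along $x_{qj}\to^hy_q$. So~\eqref{contract} holds with $\eta=\theta/j$.

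\paragraph{Blocks in Cases II and III.}
To \emph{shorten} two tracked paths, renew each once, and then renew a longer one as long as their total length exceeds $2C/(1-\eta)$. By~\eqref{contract}, each of these further renewals decreases the total length.

Start by tracking $\pi$, the empty path at $P(z)$, and the root path of $P(z)$. Shorten the first two and stop tracking them. Let $y$ be the head at that point. Then shorten the current root path and the empty path at $y$. The final head is $z$, and its root path is the current one. Its links are the first two paths, each followed by the path from $y$. All three have bounded length and, apart from their first nodes, lie in the block of $z$.

\subsection{Properties of the Scaffold.}
Each block is built by a \emph{recipe} that depends only on the lengths of its input paths. A recipe lists the steps and the designated paths. It refers to nodes by their places in the block, on the input paths or, in Case I, on the tails of nodes of the input paths. The initial block has a recipe of its own.

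Links and root paths have bounded length. Hence there are finitely many recipes. We can also fix $D\geq\max(h,i,j,k)$ such that every node of $G$ is within distance $D$ of $r$, and every concatenation of at most five links or root paths has length at most $D$.

\begin{lemma}\label{depth}
Consider a confluence step on $(u,v)$ outside the hub. In Case II, $d(v)\geq i$. In Case III, either $d(v)>j$, or $u=o$ and $d(v)\geq j-e$. In particular, $d(v)+k>i$ in Case III.
\end{lemma}
\begin{proof}
In Case II, $v$ is a head, and all heads satisfy $d\geq i$ by induction.

In Case III, call $x$ \emph{far} if $d(x)>j$. We maintain two conditions. The node at place $p$ on the current root path has $d\geq\min(p,j+1)$. The head and all nodes on links and on other tracked paths are far.

Renewing a path that does not start at $o$ creates only far nodes. When the root path is renewed, $x_{lj}$ is at place $lj-e$. So $d(x_j)\geq j-e$, and $x_{lj}$ is far for $l\geq2$. We have $j-e+k\geq j-h+k>i$, so the first right arm gives no shortcut to the first join. The other right arms start at far nodes. Hence the new root path satisfies the first condition. Since $q>j$, the last join is far, and the head moves through far nodes.
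\end{proof}

\begin{lemma}\label{clean}
All confluence steps of $G$ are clean.
\end{lemma}
\begin{proof}
The hub was treated in Lemma~\ref{hub}. Consider a later step on $(u,v)$.

\emph{Cases I and II.} Before the step, the head $v$ has no proper descendants except possibly its own tail. This uses the order chosen for siblings, since a block with an empty word begins with padding. A meeting would therefore give a path $u\to^{i-k}v$.

Define $\tm(r):=0$, and let $\tm$ increase by exactly $1$ along every edge other than the first edge of a left arm. By induction it increases along those edges too. Indeed, $u$ is the end of a tail of the source, so $\tm(u)\leq\tm(v)-j+h$, and the increase along the first edge of the left arm is at least $j-h+k-i+1$.

Since $\tm(v)-\tm(u)\geq j-h>i-k$, a path $u\to^{i-k}v$ must contain the first edge of a left arm. Take the last such edge. An inner node of a left arm can be left only along the arm, into a tail, or into another left arm. A tail outside the hub leads only to tails and left arms. As the path ends at a head, it contains the whole arm. Its length is then at least $i$, a contradiction.

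\emph{Case III.} If $u=y_{l-1}\neq o$, then $u$ has no successor, so a meeting would give a path from $v=x_{lj}$ to $u$. Such a path would pass through some $x_{l'j}$ with $l'<l$, or through $o$. This contradicts acyclicity.

Let $u=o$, and take a reduced meeting. The path from $o$ is non-empty because $v$ is outside the hub. The path from $v$ is non-empty because $d(v)>i-k$. So they enter an earlier join by different arms. By Lemma~\ref{depth}, every path from $o$ through its right arm is longer than $i$. Hence the path from $o$ is its left arm, and the path from $v$, which then has length $k$, is its right arm. Thus an earlier step was applied to $(o,v)$. This is impossible, because a root path is replaced by new nodes whenever it is renewed.
\end{proof}

Fix a set of colors that suffices in Lemma~\ref{colors} for $\rho=30D$. Call a coloring \emph{proper} if it has the property stated there. Given any coloring, the \emph{name} of a node consists of the color of its record, the recipe of its block, and its place in that block. There are finitely many names, and those of the initial block occur nowhere else.

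\begin{lemma}\label{local}
Suppose that the coloring is proper.
\begin{enumerate}
\item[(a)] Two nodes with the same name that both reach some node of $G$ within $D$ steps are equal.
\item[(b)] Let $x$ lie in the block of $z$ or on an input path of $z$. If $x'$ has the name of $x$ and reaches $P(z)$ or the block of $z$ within $D$ steps, then $x'=x$.
\item[(c)] Let a confluence step of $G$ be applied to $(u,v)$, and let $u'$ have the name of $u$. Then $u'=u$ in each of the following situations: $u'$ and $v$ both reach some node of $G$ within $D$ steps; $(u',v)$ is a fork; $i=k$ and $(v,u')$ is a fork.
\end{enumerate}
\end{lemma}
\begin{proof}
A node on a link from $y$ to $z$ lies in the block of $y$, or in the block of a record that is linked to $y$ and precedes or equals $z$. Only the $S$-links of Case I need comment. Their old nodes come from fewer than $k$ initial edges of $\pi$, hence from its first link, and from a tail of a node on that link. So the assertion follows by induction.

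Consequently, every node other than $o$ that lies on an input path of $z$, or has an edge into the block of $z$, belongs to a record at most six links from $z$ on the branch leading to $z$. Paths that start outside the hub avoid $o$.

We may assume that the equally named nodes are outside the initial block. It suffices to place their records on one branch, at most $\rho$ links apart. Parts (a) and (b) now follow directly.

For (c) in Case I, the node $u$ lies in the block of the source of its fork, which reaches $v$ in $j$ steps. This settles the first situation. If $(u',v)$ is a fork, then $u'$, being named like $u$, is the end of a tail. The source is therefore the start of that tail, so it lies in the block of $u'$ and reaches $v$ in $j$ steps. Finally, let $i=k$ and let $(v,u')$ be a fork. The node $v$ is a join or the end of at least $k$ successor steps, and $h<k$. So the source lies in the block of $v$ and outside the hub, and it reaches $u'$ in $j$ steps. In each situation the two records lie on one branch within the required distance.

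In Cases II and III there is only one branch, so it suffices to show that the source of the fork is outside the hub. In Case II, $u'$ is the end of a tail that starts outside the hub, because $u\neq o$ and $s>h$. This handles $(u',v)$. For $(v,u')$ use $d(v)\geq i=k>h$. In Case III we have $d(v)>j$, since $u\neq o$. This handles both forks, because $i=k$ implies $h<j$.
\end{proof}

\section{Undecidability}\label{s:und}

\subsection{The Reduction.}
Given a coloring, the \emph{descriptor} $\sigma(z)$ of a record consists of its mode, word, position modulo $3$, color and recipe, and the sequences of names on its input paths. There are finitely many descriptors. Records with the same descriptor have corresponding steps, and their corresponding nodes, which we call \emph{counterparts}, have the same names.

The descriptor of $z$ determines the names on its links and on its root path. So the descriptor of a given child of $x$ is determined by its color and by the descriptors of the records in $R(x)$. Here $R(x)$ is the family of records obtained from $x$ by at most four applications of $P$ and $S$.

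We use an atom for each name, writing $N_x$ for the atom of the name of $x$. We also use atoms $X_\sigma$ and $Y_\sigma$ for each descriptor, and an atom $T_\tau$ for each tile. For $x$ in the block of $z$ or on an input path of $z$, put
$$[x]_z:=N_x\land\dia^{\leq D}X_{\sigma(z)}.$$
Let $\Phi$ contain the following formulae for every record $z$ and \emph{every} coloring with our fixed colors, proper or not.
\begin{enumerate}
\item[(F1)] $[x]_z\to\dia[x']_z$, for each successor step from $x$ to $x'$ in the block of $z$.
\item[(F2)] $[v]_z\to\Box^kZ$ and $N_u\to\Box^i(Z\to[t]_z)$, for each confluence step of that block on $(u,v)$ with join $t$. Here $Z$ is an atom reserved for the descriptor $\sigma(z)$ and the number of the step.
\item[(F3)] $N_u\to\Box^m(\dia^{i-m}[t]_z\to[p_m]_z)$ and $N_v\to\Box^m(\dia^{k-m}[t]_z\to[q_m]_z)$, where $p_m$ and $q_m$ range over the inner nodes of the left and right arm of such a step, at distance $m$ along the arm.
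\item[(F4)] $[z]_z\to\Box^{\leq D}Y_{\sigma(z)}$.
\item[(F5)] $[x]_x\land\bigwedge_{y\in R(x)}Y_{\sigma(y)}\to\bigvee_cX_{\sigma_c}$, if $x=P(z)$ exists. Here $\sigma_c$ is $\sigma(z)$ with the color of $z$ changed to $c$.
\item[(F6)] $[z]_z\to\bigvee_\tau T_\tau$.
\item[(F7)] $[y]_y\land T_\tau\to\Box^{\leq D}([z]_z\to\neg T_{\tau'})$, whenever $y\in\{P(z),S(z)\}$ and consistency forbids $\tau$ at $y$ together with $\tau'$ at $z$.
\end{enumerate}
The set $\Phi$ is finite. The lists of descriptors and names occurring in it depend only on $\ax$, which is fixed. So $\Phi$ is computable from the tile set. Fix the color of the initial record $z_0$, and put
$$A:=[r]_{z_0}\land\Box^{\leq D}\textstyle\bigwedge\Phi .$$

\begin{lemma}\label{forward}
If $A$ is satisfiable on a frame for $\ax$, then there is a consistent assignment.
\end{lemma}
\begin{proof}
We follow the construction of $G$, choosing colors and defining a homomorphism $f$ from $G$ into the model. We ensure that $f(x)\models[x]_z$ for all $x$ in the block of $z$. Let $f(r)$ be a point satisfying $A$. Then $\Phi$ holds at every value of $f$.

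Before building the block of a non-initial record $z$, use (F4) and (F5) to choose its color so that $f(P(z))\models X_{\sigma(z)}$. Every node $x$ on an input path reaches $P(z)$ within $D$ steps, so $f(x)\models[x]_z$.

Successor steps are handled by (F1). For a confluence step on $(u,v)$, the pair $(f(u),f(v))$ is a fork in the model. Map the arms to two paths that lead to a witness. By (F2) and (F3), their points satisfy the required formulae.

Finally, use (F6) to assign to each record $z$ a tile $\tau$ with $f(z)\models T_\tau$. This assignment is consistent by (F7).
\end{proof}

\begin{lemma}\label{backward}
If there is a consistent assignment, then $A$ is satisfiable on a frame for $\ax$.
\end{lemma}
\begin{proof}
Take a proper coloring that gives $z_0$ the chosen color. By Lemma~\ref{clean}, we can extend $G$ to the frame $F$ of Lemma~\ref{meet}(b). Any path of $F$ that ends in $G$ lies in $G$. Define a valuation as follows.
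\begin{itemize}
\item The atom of a name holds at the nodes of $G$ with that name, and $T_\tau$ holds at the records with tile $\tau$.
\item $X_\sigma$ holds on the block of $z$ and at $P(z)$, for each $z$ with $\sigma(z)=\sigma$.
\item $Y_\sigma$ holds at the nodes reached within $D$ steps from a record with descriptor $\sigma$.
\item Each $Z$ holds at the nodes reached in exactly $k$ steps from a node satisfying the corresponding $[v]_z$.
\end{itemize}
The atoms hold nowhere else. By Lemma~\ref{local}(b), a formula $[x]_z$ holds exactly at the counterparts of $x$ for records with descriptor $\sigma(z)$. This also applies to formulae that arose from other colorings. So $[r]_{z_0}$ holds at $r$, and (F1), (F4), (F6) and the first formula of (F2) hold everywhere.

For the second formula of (F2), let $u'\models N_u$, $u'\to^iy$ and $y\models Z$. Passing to counterparts, we may assume that $v\to^ky$, where the step on $(u,v)$ is a step of $G$. Reduce this meeting of $(u',v)$. Either it ends in $G$, or Lemma~\ref{meet}(a) applies. In the latter case $(u',v)$ is a fork, or $i=k$ and $(v,u')$ is a fork. So $u'=u$ by Lemma~\ref{local}(c), and $y=t$ by Lemma~\ref{meet}(b).

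For (F3), we may likewise assume $u'\to^my\to^{i-m}t$, with $u'$ named like $u$. Then $u'=u$ by Lemma~\ref{local}(a). Together with the right arm, this path is a meeting of $(u,v)$. So it is the left arm, and $y=p_m$. The other formula is treated in the same way.

For (F5), let $x'$ satisfy the antecedent. It is a record with descriptor $\sigma(x)$. We show, one link at a time, that corresponding members $y\in R(x)$ and $y'\in R(x')$ have the same descriptor. The descriptor already matched at the other end of the link shows that $y'$ has the name of $y$. The atom $Y_{\sigma(y)}$ supplies a record with descriptor $\sigma(y)$ that reaches $x'$ within $D$ steps. This record is $y'$, by Lemma~\ref{local}(a). It follows that $x'$ has a child with descriptor $\sigma_c$ for some $c$, so $x'\models X_{\sigma_c}$.

For (F7), let $y'$ reach $z'$ within $D$ steps, where these records have descriptors $\sigma(y)$ and $\sigma(z)$. By Lemma~\ref{local}(a), $y'$ is linked to $z'$ in the same way as $y$ is to $z$. Positions modulo $3$ determine the displacement along a link. So consistency excludes the forbidden pair of tiles.
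\end{proof}

By Lemmas~\ref{tiling}, \ref{forward} and~\ref{backward} and completeness, $\neg A\in\K\oplus\ax$ iff the tile set does not tile $\mathbb Z^2$. This proves Theorem~\ref{main}(2).

\subsection{Intuitionistic Logics via a Negative Translation.}
Let $\IK$ be the intuitionistic modal logic of~\cite{PS}. We use the translation of~\cite{Lyon}. It doubly negates atoms and $\bot$, commutes with $\land$, $\to$ and $\Box$, and sets
$$(B\lor C)^-:=\neg(\neg B^-\land\neg C^-),\qquad(\dia B)^-:=\neg\Box\neg B^-.$$

\begin{corollary}
Suppose that $(h,i,j,k)$ or $(j,k,h,i)$ satisfies the hypotheses of Theorem~\ref{main}(2). Then every logic $\mathsf L$ with $\IK\oplus\ax\subseteq\mathsf L\subseteq\K\oplus\ax$ is undecidable.
\end{corollary}
\begin{proof}
$\IK$ proves $\neg\dia C\leftrightarrow\Box\neg C$. Hence it proves $\neg\neg\Box C\to\Box\neg\neg C$ and $\dia\neg\neg C\to\neg\neg\dia C$. By induction it proves $\neg\neg B^-\to B^-$ and $(\dia^nB)^-\leftrightarrow\neg\neg\dia^nB^-$. As usual, the translations of the axioms of $\K$ are then provable, and the translation respects modus ponens and necessitation.

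The translation of the instance of $\ax$ at $B$ is equivalent to
$$\neg\neg\dia^h\Box^iB^-\to\Box^j\neg\neg\dia^kB^-.$$
This follows from $\ax$ by doubly negating both sides and moving $\neg\neg$ through the boxes. Thus $B\in\K\oplus\ax$ implies $B^-\in\mathsf L$. The converse holds because $B$ and $B^-$ are equivalent in $\K$.
\end{proof}

\section{Concluding Remarks}\label{s:con}

For all $i,k\geq1$, we have determined whether $\K\oplus\ax(h,i,j,k)$ is decidable for all but finitely many pairs $(h,j)$. In every case we settled, decidability coincides with the finite model property. For the undecidable logics, no refinement of the classical or intuitionistic calculi of~\cite{Fit,MMS} can give a complete and terminating proof search.

The classification leaves open the axioms with $0<h<k$ and $|j-(i+k)|<h$, together with their mirror images. The shortest is $\dia\Box p\to\Box^3\dia^2p$. These axioms shorten zigzags, but the tails used in our constructions cost more length than is saved. We have not treated axioms with $i=0$ or $k=0$. We also do not know which logics in Theorem~\ref{main}(1) have decidable intuitionistic counterparts, since the negative translation transfers only lower bounds.

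\end{document}
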